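\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\dep}{dep}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\mom}{\mathsf{m}}

\title{Free Poisson Laws for Multiregister Measurements\\ in Hidden Subgroup Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the success probability of the missing harmonic measurement of Moore and Russell in groups with small commuting probability, including the symmetric group. With $\lceil\log_2|G|\rceil$ registers it is $1-o(1)$, where $1/2$ was known. We then find the limiting success probabilities of the \emph{optimal} measurements, throughout the threshold window, for the coset states of Graph Isomorphism and for nonabelian hidden shifts. In each case the role played by the number of solutions to Subset Sum in the dihedral group passes to an operator whose spectrum is free Poisson. The results are information-theoretic and do not give an efficient algorithm.
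\end{abstract}

\section{Introduction: Measuring Many Coset States}

In the \emph{Hidden Subgroup Problem} (HSP), an oracle computes a function on a finite group $G$ whose level sets are the left cosets of an unknown subgroup $H$. One query in superposition produces the \emph{coset state}
\[ \rho_H=\frac1{|G|}\sum_{h\in H}R(h), \qquad\text{where } R(h)\ket{x}=\ket{xh^{-1}} . \]
This state is completely mixed when $H$ is trivial. If $G$ is abelian, measuring copies of $\rho_H$ one at a time in the Fourier basis reveals $H$~\cite{Simon,Shor}. The best-known nonabelian instance comes from Graph Isomorphism. Two rigid connected graphs on $n$ vertices give a hidden subgroup of $S_{2n}$, which is trivial unless the graphs are isomorphic, and otherwise is generated by an involution exchanging the two vertex sets. Polynomially many copies tell these cases apart~\cite{EHK}, but only if $\Omega(n\log n)$ of them are measured jointly~\cite{HMRRS}.

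In the dihedral group, joint measurements can be analyzed by classical counting. Regev~\cite{Regev} connected them to Subset Sum, and Bacon, Childs and van Dam~\cite{BCvD} expressed the optimal success probability through the number of solutions of a random instance. Moore and Russell~\cite{MR} found a counterpart for arbitrary groups. Call an irreducible representation $\eta$, of dimension $d$, a \emph{missing harmonic} of $H$ if $\sum_{h\in H}\eta(h)=0$. They attach to each nonempty subset of $k$ registers a subspace orthogonal to $\rho_H^{\otimes k}$, and measure the span of these subspaces. From a form of pairwise independence they deduce that the measurement fails with probability at most about
\[ \frac1{1+\lambda}, \qquad\text{where } \lambda=\frac{2^kd^2}{|G|} , \]
and in particular that it succeeds with probability at least $1/2$ once $k\ge\log_2|G|$.

Later work located the threshold for general measurements. Suppose there are $N$ candidate subgroups of order two, and let $\mu=N/2^k$. Hayashi, Kawachi and Kobayashi~\cite{HKK} gave a one-sided test of triviality that fails with probability at most $\mu$. They showed that no test is correct with probability above $\frac12+\frac14\mu^{-1/2}$, and that no measurement identifies the subgroup with probability above $1/\mu$. The pretty good measurement identifies it with probability at least $1/(1+\mu)$ (see e.g.~\cite{Zhou}), and is known to be optimal for Gel'fand pairs~\cite{MRpgm}, which Graph Isomorphism does not provide. These bounds put the threshold at $k=\log_2N+O(1)$, but they rest on two moments and leave the success probabilities there undetermined. Childs and Wocjan~\cite{CW} met the same obstacle for nonabelian hidden shifts, and pointed out that the spectrum of the averaged state, which governs the optimal test, was not understood.

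\paragraph{Our contribution.}
We compute all the moments. They are governed by noncrossing partitions, so the limiting spectrum is the free Poisson, or Marchenko--Pastur, law. The only property of $G$ we need is that two random elements rarely commute.

For the missing harmonic measurement, Theorem~\ref{thm:harmonic} replaces $1/(1+\lambda)$ by
\[ \frac{1}{1+\lambda+\lambda^2+\cdots+\lambda^r} \]
for every $r$, up to an explicit error. The success probability is therefore $\min(1,\lambda)+o(1)$, the largest value that dimension counting allows. In $S_n$, one register beyond $\log_2 n!$ brings the failure probability down to $e^{-\Omega(\sqrt{n\log n})}$. From $\frac54\log_2n!$ registers on, this explicit measurement has the best possible one-sided error, up to a factor $e^{O(\sqrt n)}$.

Theorem~\ref{thm:optimal} needs no missing harmonic. It gives the optimal probabilities of one-sided testing, two-sided testing and identification as explicit functions of $\mu$, for Graph Isomorphism and for hidden shifts. At $\mu=1$, where the two-moment bounds confine them to $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac12,1]$, they tend to
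\[ 0,\qquad \frac12+\frac{3\sqrt3}{8\pi}\approx0.707,\qquad \frac{64}{9\pi^2}\approx0.721 . \]
The theorem also shows that the pretty good measurement is asymptotically optimal in these problems.

The Marchenko--Pastur law has appeared before for \emph{random} states. Montanaro~\cite{Montanaro} used it to analyze the pretty good measurement, obtaining the same constant $64/9\pi^2$, and Ambainis, Harrow and Hastings~\cite{AHH} studied sums of random product states. Our operators involve no randomness, and the law comes instead from the combinatorics of subset products.

\section{Sums of Projections}
\label{sec:sums}

Let $\tau$ denote the trace divided by the dimension, and $\nul(A)$ the dimension of $\ker A$ divided by that of the whole space. Let $\kappa(G)=|\widehat G|/|G|$ be the probability that two random elements of $G$ commute. All implied constants are absolute.

Fix a nontrivial irreducible $\eta$ with character $\chi$ and dimension $d$. For $I\subseteq[k]$, let
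\[ \Pi^I=\frac d{|G|}\sum_{g\in G}\overline{\chi(g)}\,R(g)^{\otimes I} , \]
where $R(g)^{\otimes I}$ acts as the identity outside $I$. This is a projection, and $\Pi^\emptyset=0$. Let $W_\eta$ be the span of the ranges of the $\Pi^I$. If $\eta$ is a missing harmonic of $H$, then $\rho_H^{\otimes k}$ is orthogonal to $W_\eta$~\cite[Lemma 2]{MR}. The \emph{missing harmonic measurement} reports ``trivial'' when it observes $W_\eta$. It can fail only when $H$ is trivial, and then it fails with probability $\nul(M)$, where
\begin{equation}\label{eq:M}
M=\sum_{I\subseteq[k]}\Pi^I=\frac d{|G|}\sum_{g\in G}\overline{\chi(g)}\,\bigl(1+R(g)\bigr)^{\otimes k} .
\end{equation}
The rank of a sum of projections is at most its trace, so $\nul(M)\ge1-\lambda$.

Next let $C$ be a set of $N$ involutions. For $m\in C$, the state $\rho_{\{1,m\}}^{\otimes k}$ is proportional to the projection
\[ P_m=\Bigl(\frac{1+R(m)}2\Bigr)^{\otimes k}, \qquad\text{and we put}\quad \Sigma=\sum_{m\in C}P_m . \]
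A test is \emph{one-sided} if it never reports ``trivial'' on any of these states. The operator for that outcome must be supported on $\ker\Sigma$, so the best one-sided test recognizes the trivial subgroup with probability $\nul(\Sigma)$. We have $\tau(P_m)=2^{-k}$ and $\tau(P_mP_{m'})=4^{-k}$ for $m\ne m'$. Thus the Cauchy--Schwarz argument of~\cite{MR} gives
\begin{equation}\label{eq:two}
1-\nul(\Sigma)\ \ge\ \frac{\tau(\Sigma)^2}{\tau(\Sigma^2)}\ \ge\ \frac{\mu}{1+\mu},\qquad \mu=\frac N{2^k} .
\end{equation}

Any substantial improvement on $1/(1+\lambda)$ must assume something about $G$. In $\Z_2^n$, a nontrivial $\eta$ is missing from $2^{n-1}$ subgroups of order two, so~\eqref{eq:two} gives $\nul(M)\ge1/(1+2\lambda)$.

We recall some standard facts~\cite{NS,Anshelevich}. A partition of an ordered set is \emph{noncrossing} if there are no $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in another. The set $\NC(r)$ of noncrossing partitions of $[r]$ has at most $4^r$ elements. The \emph{free Poisson law} $\nu_\lambda$ has an atom of mass $\max(0,1-\lambda)$ at zero, and density $\sqrt{4\lambda-(x-1-\lambda)^2}/(2\pi x)$ for $|x-1-\lambda|\le2\sqrt\lambda$. Its moments are
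\[ \mom_r(\lambda)=\sum_{\pi\in\NC(r)}\lambda^{|\pi|} , \]
where $|\pi|$ is the number of blocks. The polynomials given by $Q_0=1$, $Q_1=x-\lambda$ and $Q_{t+1}=(x-\lambda-1)Q_t-\lambda Q_{t-1}$ are orthogonal for $\nu_\lambda$, with $\int Q_t^2\,d\nu_\lambda=\lambda^t$.

Write $\Lambda_r(\lambda)=1+\lambda+\cdots+\lambda^r$, and note that
\begin{equation}\label{eq:Lambda}
\frac1{\Lambda_r(\lambda)}\le\max(0,1-\lambda)+\frac1{r+1} .
\end{equation}
The next lemma is the classical Christoffel bound on an atom, with an error term.

\begin{lemma}\label{lem:atom}
Let $A$ be Hermitian and $L=\max(1,\lambda)$. If $|\tau(A^t)-\mom_t(\lambda)|\le\Delta L^t$ for $1\le t\le2r$, then
\[ \nul(A)\le \frac1{\Lambda_r(\lambda)}+4\cdot16^r\Delta . \]
\end{lemma}

\begin{proof}
The recurrence gives $Q_t(0)=(-\lambda)^t$. Hence $K=\sum_{t=0}^r(-1)^tQ_t$ satisfies $K(0)=\int K^2d\nu_\lambda=\Lambda_r$. In the submultiplicative norm $\|\sum c_ix^i\|=\sum|c_i|L^i$, the recurrence also gives $\|Q_t\|\le(4L)^t$, so $\|K^2\|\le4(4L)^{2r}$. Therefore
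\[ \nul(A)\,\Lambda_r^2\le\tau\bigl(K(A)^2\bigr)\le\Lambda_r+4(4L)^{2r}\Delta . \]
Divide by $\Lambda_r^2$ and use $\Lambda_r\ge L^r$.
\end{proof}

\section{Subset Products}
\label{sec:products}

For a tuple $g=(g_1,\dots,g_r)$ and $S\subseteq[r]$, let $g_S$ be the product of the $g_i$ with $i\in S$, in increasing order. Put
\[ \F(g)=\{S\subseteq[r] : g_S=1\} . \]
Since $\tau(R(x))=0$ for $x\ne1$,
\begin{equation}\label{eq:trace}
\tau\Bigl(\prod_{i=1}^r\bigl(1+R(g_i)\bigr)^{\otimes k}\Bigr)=|\F(g)|^k .
\end{equation}
As $k$ is large, the moments of $M$ and $\Sigma$ are dominated by tuples for which $\F(g)$ is as large as it can be. In this section $g$ ranges over $C^r$, where $C\subseteq G$ is any set of size $N$.

A \emph{collision} is a pair of distinct sets $S,S'$ with $g_S=g_{S'}$. A position $t$ is \emph{dependent} if $g_Sg_t=g_{S'}$ for some $S,S'\subseteq[t-1]$, and $\dep(g)$ is the number of dependent positions. The \emph{restriction} of $S$ to $J$ is $S\cap J$. We start with a nonabelian form of Odlyzko's observation~\cite{Odlyzko} that a $j$-dimensional subspace contains at most $2^j$ vertices of the cube.

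\begin{lemma}\label{lem:dep}
Let $J=\{u+1,\dots,r\}$, where $0\le u\le r$.
\begin{enumerate}
\item Suppose $\dep(g)=j$, and $h$ of the dependent positions lie in $J$. Then the members of $\F(g)$ have at most $2^h$ distinct restrictions to $J$, and at most $2^{j-h}$ members share any one restriction. In particular $|\F(g)|\le2^j$.
\item Given $g_1,\dots,g_u$, at most $2^{r^2}N^{r-u-h}$ completions have exactly $h$ dependent positions in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The last position at which two colliding sets differ is dependent, as we see by cancelling their common suffix. So two members of $\F(g)$ that agree on the dependent positions in $J$ agree on all of $J$, and two that agree on all dependent positions are equal.

2) There are at most $2^r$ choices for the dependent positions. A dependent position $t$ has at most $4^{t-1}$ possible entries, and $\prod_{t\le r}4^{t-1}=2^{r^2-r}$.
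\end{proof}

Rotating $g$ cyclically only relabels $\F(g)$, because $xy=1$ if and only if $yx=1$. It may, however, change $\dep(g)$. Call $g$ \emph{deficient} if
\[ |\F(g)|\le\tfrac34\,2^{\dep(g')} \quad\text{for some rotation } g' \text{ of } g . \]
The same constant $\frac34$ occurs for subspaces meeting the cube~\cite{MeloWinter}.

If $\F(g)\ne\{\emptyset\}$, define the \emph{core} of $g$ to be the leftmost of the shortest intervals $J=[a,b]$ whose subsets include a collision. By minimality, any two colliding subsets of $J$ differ at both $a$ and $b$. Moreover, in the rotation that begins with $J$, the only dependent position in $J$ is its last one.

We will measure errors on the scale
\[ \Theta_r=\max_{1\le j\le r-1}2^{jk}N^{r-j}, \qquad \Theta_0=\Theta_1=0 . \]

\begin{lemma}\label{lem:rare}
\leavevmode
\begin{enumerate}
\item The sum of $|\F(g)|^k$ over deficient $g$ is at most $2^{O(r^2)}(3/4)^k\,\Theta_r$.
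\item For each $\ell\ge2$, let $X_\ell\subseteq C^\ell$ have at most $16^\ell\epsilon N^{\ell-1}$ elements. The sum of $|\F(g)|^k$ over those $g$ whose entries on the core form an element of some $X_\ell$ is at most $2^{O(r^2)}\epsilon\,\Theta_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Fix the rotation $g'$ and $j=\dep(g')$. We have $j\ne0$ since $\emptyset\in\F(g)$. We have $j\ne r$ since otherwise every entry is $1$ and $|\F(g)|=2^r$. By Lemma~\ref{lem:dep} there are at most $2^{r^2}N^{r-j}$ tuples, each contributing at most $(3/4)^k2^{jk}$.

2) Fix the core, of length $\ell$, and rotate it to the front. Let $j$ be the number of dependent positions. Exactly one is in the core, so $1\le j\le r-1$. There are at most $16^\ell\epsilon N^{\ell-1}\cdot2^{r^2}N^{r-\ell-(j-1)}$ tuples, each contributing at most $2^{jk}$.
\end{proof}

The main step is the following rigidity property. It comes from applying Lemma~\ref{lem:dep} to two different rotations.

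\begin{lemma}\label{lem:gap}
Suppose $g$ is not deficient and has core $J$. Let $\K$ be the family of subsets of $J$ that collide with another subset of $J$.
\begin{enumerate}
\item Some member of $\F(g)$ has its restriction to $J$ in $\K$.
\item If $J'\subseteq J$ is an interval and the members of $\K$ have at most $2^h$ distinct restrictions to $J'$, then the same holds for the members of $\F(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every rotation $g'$ satisfies $\frac34 2^{\dep(g')}<|\F(g)|\le2^{\dep(g')}$. So all rotations have the same number $j$ of dependent positions. Let $\F_2=\{S\in\F(g):S\cap J\in\K\}$.

Rotate $J$ to the front. By Lemma~\ref{lem:dep}, the members of $\F(g)$ have at most $2^{j-1}$ restrictions to the complement of $J$, each shared by at most two members. Two members that share one both lie in $\F_2$. Hence $|\F(g)|\le2^{j-1}+|\F_2|/2$, and so
\[ |\F_2|>2^{j-1} . \]
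This proves the first claim.

Now rotate $J'$ to the end. If $\F(g)$ had more than $2^h$ restrictions to $J'$, then $J'$ would contain at least $h+1$ dependent positions. Each restriction would then be shared by at most $2^{j-h-1}$ members. This would give $|\F_2|\le2^h\cdot2^{j-h-1}=2^{j-1}$, a contradiction.
\end{proof}

\section{Noncrossing Subspaces}

In this section $C=G$, and
\[ \delta=\sqrt{\kappa(G)}+(3/4)^k . \]
We use two bounds. First, the centralizer of a random element has expected size $\kappa|G|$. Second, by the Frobenius--Schur formula and Cauchy--Schwarz, every element has at most $\sum_{\sigma\in\widehat G}d_\sigma\le|G|\sqrt\kappa$ square roots.

If $\pi$ is a noncrossing partition of a subset of $[r]$, let $\A(\pi)$ be the family of all $2^{|\pi|}$ unions of its blocks. There are at most $5^r$ such $\pi$. By cancelling innermost blocks first, we see that $\A(\pi)\subseteq\F(g)$ if and only if $g_T=1$ for every block $T$. Call $g$ \emph{planar} if $\F(g)=\A(\pi)$ for some $\pi$.

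\begin{lemma}\label{lem:planar}
The sum $E_r$ of $|\F(g)|^k$ over all nonplanar $g\in G^r$ is at most $2^{O(r^2)}\delta\,\Theta_r$.
\end{lemma}

\begin{proof}
A nonplanar $g$ has a core $J=[a,b]$. Let $\ell=|J|$, and call $g$ \emph{exceptional} if there are at least two collisions among the subsets of $J$. This requires $\ell\ge2$.

We first count the entries on an exceptional core. Write $x=g_a$ and $y=g_b$. Each collision reads
\[ x\,g_U\,y=g_V \qquad\text{or}\qquad x\,g_U=g_V\,y , \]
where $U$ and $V$ lie in the interior of $J$. Fix two distinct such equations, with sets $(U,V)$ and $(U',V')$; there are at most $16^\ell$ ways to do so. The first determines $y$. Let the other $\ell-1$ entries be uniformly random, and eliminate $y$ from the second.

If the equations have the same form, we obtain $xzx^{-1}=z'$, where $z=g_{U'}g_U^{-1}$ and $z'=g_{V'}g_V^{-1}$. Since $(U,V)\ne(U',V')$, one of $z,z'$ contains some entry exactly once, and so is uniformly distributed. The number of solutions $x$ is at most the size of its centralizer. Thus the equation holds with probability at most $\kappa$.

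If they have different forms, we obtain $x\alpha x=\beta$, where $\alpha$ and $\beta$ depend only on the interior. This says $(x\alpha)^2=\beta\alpha$, which holds with probability at most $\sqrt\kappa$.

By Lemma~\ref{lem:rare}, the deficient and exceptional tuples together contribute at most $2^{O(r^2)}\delta\,\Theta_r$.

For any other nonplanar $g$, the family $\K$ consists of a single colliding pair. By the first part of Lemma~\ref{lem:gap}, one member of the pair is the restriction to $J$ of a set in $\F(g)$. So is the other, since we can exchange them. By the second part, with $J'=J$ and $h=1$, there are no further restrictions. But $\emptyset\in\F(g)$, so $\K=\{\emptyset,T\}$ for some $T$ containing $a$ and $b$, with $g_T=1$. If $g'$ is $g$ with $J$ deleted, it follows that
\[ \F(g)=\{S,\ S\cup T : S\in\F(g')\} . \]
If $g'$ were planar then $g$ would be too, since $T$ lies in an interval that meets no other block. Hence $g'$ is nonplanar.

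There are at most $2^r$ choices of $T$, which determines $J$, and $|G|^{\ell-1}$ choices of the entries on $J$. Therefore
\[ E_r\le2^{O(r^2)}\delta\,\Theta_r+2^r\max_{1\le\ell\le r}2^k|G|^{\ell-1}E_{r-\ell} . \]
Since $2^k|G|^{\ell-1}\Theta_{r-\ell}\le\Theta_r$ and $E_0=0$, induction on $r$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $L=\max(1,\lambda)$. For all $r\ge1$,
\[ |\tau(M^r)-\mom_r(\lambda)|\le2^{O(r^2)}d^{2r}\delta\,L^{r-1} . \]
\end{lemma}

\begin{proof}
Let $e(x)=d\,\overline{\chi(x)}/|G|$. By~\eqref{eq:M} and~\eqref{eq:trace},
\[ \tau(M^r)=\sum_{g\in G^r}e(g_1)\cdots e(g_r)\,|\F(g)|^k . \]
Suppose we replace $|\F(g)|^k$ by
\[ \Psi(g)=\sum_{\pi:\ \A(\pi)\subseteq\F(g)}2^{k|\pi|} . \]
For each $\pi$, the sum over $g$ then factors. A position not covered by $\pi$ contributes $\sum_xe(x)=0$. A block of size $t$ contributes the $t$-fold convolution of $e$ evaluated at $1$. This is $e(1)=d^2/|G|$, because $e$ is idempotent. So the replacement gives exactly $\mom_r(\lambda)$.

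It remains to bound its cost. For every $g$ we have $\bigl|\Psi(g)-|\F(g)|^k\bigr|\le5^r|\F(g)|^k$. For planar $g$ this improves by a factor $2^{-k}$, since one term of $\Psi(g)$ equals $|\F(g)|^k$ and the others have fewer blocks. As $|e(x)|\le d^2/|G|$, the cost is at most
\[ \frac{5^rd^{2r}}{|G|^r}\Bigl(E_r+2^{-k}\sum_g|\F(g)|^k\Bigr) . \]
Now $2^k/|G|\le L$, so $\Theta_r\le|G|^rL^{r-1}$, and Lemma~\ref{lem:planar} bounds the first term. For the second, Lemma~\ref{lem:dep} gives
\[ \frac{2^{-k}}{|G|^r}\sum_g|\F(g)|^k\le2^{r^2}2^{-k}\sum_{j=0}^r\Bigl(\frac{2^k}{|G|}\Bigr)^j\le2^{r^2}\Bigl(2^{-k}+\frac{rL^{r-1}}{|G|}\Bigr) , \]
and both $2^{-k}$ and $1/|G|$ are at most $\delta$.
\end{proof}

Combining Lemmas~\ref{lem:atom} and~\ref{lem:moments} gives our first main result.

\begin{theorem}\label{thm:harmonic}
Let $G$ be any finite group, let $\eta$ be a nontrivial irreducible representation of dimension $d$, and let $\lambda=2^kd^2/|G|$. For all $k,r\ge1$, the failure probability of the missing harmonic measurement satisfies
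\[ 1-\lambda\ \le\ 1-\frac{\dim W_\eta}{|G|^k}\ \le\ \frac1{1+\lambda+\cdots+\lambda^r}+2^{O(r^2)}d^{4r}\,\frac{\sqrt{\kappa(G)}+(3/4)^k}{\max(1,\lambda)} . \]
\end{theorem}

In particular, if $\kappa(G)\to0$ and $d$ is bounded, the success probability is $\min(1,\lambda)+o(1)$, uniformly in $k$. For $k\ge\frac12\log_2|G|$ this follows from~\eqref{eq:Lambda}. For smaller $k$ we have $\lambda\to0$, and the left-hand inequality suffices.

\begin{corollary}\label{cor:sign}
Let $G=S_n$, and let $\eta$ be the sign representation.
\begin{enumerate}
\item For all $k$, the success probability is $\min(1,2^k/n!)-O(1/\sqrt{n\log n})$.
\item If $k\ge\log_2n!+1$, the failure probability is at most $e^{-\Omega(\sqrt{n\log n})}$.
\item If $k\ge\frac54\log_2n!$, the failure probability is at most $e^{O(\sqrt n)}\sqrt{n!}/2^k$. In this range, every one-sided test against the odd involutions fails with probability at least $n^{-O(1)}\sqrt{n!}/2^k$.
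\end{enumerate}
\end{corollary}

\begin{proof}
The number of partitions of $n$ is $e^{O(\sqrt n)}$, so $\kappa=e^{O(\sqrt n)}/n!$. For the first two claims we may assume $k\ge\frac12\log_2n!$, so that $\delta=e^{-\Omega(n\log n)}$. Take $r=\lfloor c\sqrt{n\log n}\rfloor$ for a small constant $c$.

For the third claim take $r=3$. Both $\lambda^{-2}$ and $(3/4)^k$ are at most $1/\sqrt{n!}$, which gives the upper bound. For the lower bound, let $t$ be the largest odd integer with $2t\le n$. Apply~\eqref{eq:two} to the products of $t$ disjoint transpositions, of which there are $n!/(2^t\,t!\,(n-2t)!)\ge n^{-O(1)}\sqrt{n!}$.
\end{proof}

\section{Hidden Involutions and Hidden Shifts}

To analyze optimal measurements we need the joint moments of the $P_m$. The \emph{pattern} of a tuple $g$ is the partition of $[r]$ according to equality of entries. Let $\phi(g)=2^{-k|\pi|}$ if its pattern $\pi$ is noncrossing, and $\phi(g)=0$ otherwise.

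\begin{definition}
Let $\{P_m\}_{m\in C}$ be $N$ projections with $\tau(P_m)=2^{-k}$, and let $\mu=N/2^k$. They are \emph{$\delta$-noncrossing} if $\delta\ge1/N$ and, for all $r\ge1$,
\begin{equation}\label{eq:nc}
\sum_{g\in C^r}\bigl|\tau(P_{g_1}\cdots P_{g_r})-\phi(g)\bigr|\le2^{c_0r^2}\delta\,\max(1,\mu)^r .
\end{equation}
Here $c_0$ is an absolute constant, chosen large enough for the lemmas below.
\end{definition}

For a set $C$ of involutions, the role of the commuting probability is played by
\[ \epsilon(C)=\max_{\alpha,\beta\in\langle C\rangle}\ \Exp_{x\in C}\ \max_{\gamma}\ \Pr_{m\in C}\bigl[\,m\,(\alpha x\beta)\,m=\gamma\,\bigr]\ \ge\ \frac1N . \]

\begin{lemma}\label{lem:inv}
For any set $C$ of involutions, the projections $P_m$ are $\delta$-noncrossing with $\delta=\epsilon(C)+(3/4)^k$.
\end{lemma}

\begin{proof}
Put $D(g)=|\F(g)|^k-2^{rk}\phi(g)$. Suppose the pattern of $g$ is noncrossing with $t$ blocks. Then each of the $2^{r-t}$ sets that meet every block evenly lies in $\F(g)$. So in all cases $0\le D(g)\le|\F(g)|^k$. By~\eqref{eq:trace} it suffices to show that $E_r=\sum_gD(g)$ is at most $2^{O(r^2)}\delta\,\Theta_r$, since $2^{-rk}\Theta_r\le\max(1,\mu)^r$.

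If $\F(g)=\{\emptyset\}$, the entries are distinct and $D(g)=0$. Otherwise let $J=[a,b]$ be the core, of length $\ell\ge2$, and write $x=g_a$ and $y=g_b$. Because $x$ and $y$ are involutions, both forms of collision now read
\[ y=g_U^{-1}\,x\,g_V , \]
with $U,V$ in the interior of $J$. Call $g$ \emph{exceptional} if this holds for some $U\ne V$, or if it holds for two different pairs $(U,U)$ and $(U',U')$.

In the first case, $y^2=1$ gives $(xz)^2=1$ with $z=g_Vg_U^{-1}$. In the second, $x$ commutes with $z=g_{U'}g_U^{-1}$. Either way some interior entry $m$ occurs exactly once in $z$. Write $z=\alpha m\beta$, where $\alpha,\beta$ are products of the other interior entries. The two conditions become
\[ m(\beta x\alpha)m=(\beta x\alpha)^{-1} \qquad\text{and}\qquad m(\alpha^{-1}x\alpha)m=\beta x\beta^{-1} . \]
For random $x,m\in C$, each has probability at most $\epsilon(C)$. There are at most $16^\ell$ choices of the sets, and $y$ is determined by the other entries. By Lemma~\ref{lem:rare}, deficient and exceptional tuples contribute at most $2^{O(r^2)}\delta\,\Theta_r$.

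For any other $g$, all members of $\K$ have the same restriction $U$ to the interior of $J$. By Lemma~\ref{lem:gap} with $h=0$, all members of $\F(g)$ have the same restriction to the interior, which must be empty. The first part of that lemma then forces $U=\emptyset$, and so $x=y$. No interior entry is repeated anywhere in $g$, since two equal entries would form a member of $\F(g)$.

Let $g'$ be $g$ with positions $a+1,\dots,b$ deleted. Then $|\F(g)|=2|\F(g')|$. The pattern of $g$ arises from that of $g'$ by adding $b$ to the block of $a$ and inserting $\ell-2$ singletons. This neither creates nor removes a crossing, so $D(g)=2^kD(g')$. Hence
\[ E_r\le2^{O(r^2)}\delta\,\Theta_r+r^2\max_{2\le\ell\le r}2^kN^{\ell-2}E_{r-\ell+1} . \]
Since $2^kN^{\ell-2}\Theta_{r-\ell+1}\le\Theta_r$, induction completes the proof.
\end{proof}

The next lemma covers the sets of interest. With $K=S_n$, its first case consists of exactly the involutions that arise in Graph Isomorphism.

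\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item Suppose $G$ contains $K\wr\Z_2$, and $C=\{(s,s^{-1})\sigma:s\in K\}$, where $\sigma$ exchanges the two coordinates. Then $\epsilon(C)\le\sqrt{\kappa(K)}$.
\item Suppose $C$ consists of all involutions in $S_n$, or of all fixed-point-free involutions with $n$ even. Then $\epsilon(C)=e^{-\Omega(n\log n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $m=(s,s^{-1})\sigma$. If $\alpha x\beta=(u,v)$, then $v$ is uniform for random $x$, and $m(u,v)m$ has first coordinate $svs^{-1}$. This gives the bound $\kappa(K)$. If $\alpha x\beta=(u,v)\sigma$, the first coordinate is $svs$. Prescribing it prescribes $(sv)^2$, which gives the bound $\sqrt{\kappa(K)}$.

2) In the case of all involutions we add the identity to $C$, which affects our bounds only by a constant factor. Reveal a random member of $C$ one cycle at a time. While $u\ge n/2$ points are unrevealed, the image of an unrevealed point takes any given value with conditional probability at most $q=O(n^{-1/2})$. Indeed, this probability is at most $1/(u-1)$ in the fixed-point-free case. In the other case it is at most $t_{u-1}/t_u\le u^{-1/2}$, where $t_u$ counts the solutions of $x^2=1$ in $S_u$~\cite{CHM}.

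Let $w=\alpha x\beta$. If $w$ fixes at least $n/2$ points, then $x$ agrees with a given permutation on at least $n/2$ points. For a given set of points this takes at least $n/4$ successful revelations. So it happens with probability at most $2^nq^{n/4}$.

Otherwise $w$ moves more than $n/2$ points. The equation $mwm=\gamma$ says that $m(w(v))=\gamma(m(v))$ for all $v$. Choose $v$ such that $v$ and $w(v)$ are distinct and unrevealed. Reveal $m(v)$, and then $m(w(v))$. The equation survives only if $m(v)=w(v)$ or the second value is the prescribed one, which has probability at most $2q$. Such a round reveals at most four points, and so rules out at most eight choices of $v$. We can therefore play $\lfloor n/16\rfloor$ rounds, and
\[ \epsilon(C)=O\bigl(2^nq^{n/4}+(2q)^{\lfloor n/16\rfloor}\bigr) . \qedhere \]
\end{proof}

Finally, consider the \emph{hidden shift problem} over $G$~\cite{CW}. If there is no shift, each register is completely mixed on $\mathbb C^2\otimes\mathbb C[G]$. If the shift is $s$, the $k$ registers are in the state proportional to
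\[ P_s=(V_sV_s^\dagger)^{\otimes k}, \qquad\text{where } V_s\ket x=\frac{\ket{0,x}+\ket{1,xs}}{\sqrt2} . \]

\begin{lemma}\label{lem:shift}
The projections $\{P_s\}_{s\in G}$ are $\delta$-noncrossing with $\delta=\sqrt{\kappa(G)}+(3/4)^k$.
\end{lemma}

\begin{proof}
Given $s\in G^r$, put $g_i=s_is_{i+1}^{-1}$, with indices modulo $r$. The map $s\mapsto g$ is $|G|$-to-one, and $g_{[r]}=1$. Since $V_s^\dagger V_t=(1+R(st^{-1}))/2$,
\[ \tau(P_{s_1}\cdots P_{s_r})=2^{-k(r+1)}|\F(g)|^k . \]
The \emph{Kreweras complement} of $\pi\in\NC(r)$ joins $i<i'$ when $\{i,\dots,i'-1\}$ is a union of blocks of $\pi$. It has $r+1-|\pi|$ blocks, and taking complements is a bijection of $\NC(r)$~\cite{NS}.

If the pattern of $s$ is the complement of $\pi$, the product of the $g_i$ over each block of $\pi$ telescopes to $1$. So the trace is always at least $\phi(s)$. If $g$ is planar, then $\F(g)=\A(\pi)$ with $\pi\in\NC(r)$, and the pattern of $s$ is exactly the complement of $\pi$. In that case the trace equals $\phi(s)$. Thus the left side of~\eqref{eq:nc} is at most $|G|\,2^{-k(r+1)}E_r$, with $E_r$ as in Lemma~\ref{lem:planar}. It remains to note that $|G|\,2^{-k(r+1)}\Theta_r\le\max(1,\mu)^r$.
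\end{proof}

\section{The Optimal Measurements}

Given a family $\{P_m\}$, let $\Sigma=\sum_mP_m$. We consider three tasks, in which the \emph{hidden state} is $P_m/\mathrm{tr}\,P_m$ for a uniformly random $m$. A one-sided test was defined in Section~\ref{sec:sums}. A \emph{two-sided test} receives the hidden state or the completely mixed state with equal probability, and must say which. \emph{Identification} asks for $m$, given the hidden state.

\begin{theorem}\label{thm:optimal}
For a $\delta$-noncrossing family and every $r\ge1$, the optimal one-sided success probability lies between $1-\mu$ and $1/\Lambda_r(\mu)+2^{O(r^2)}\delta$. If $\delta\to0$ while $\mu$ stays bounded away from $0$ and $\infty$, the optimal success probabilities are
\begin{align*}
p_{\text{\rm one-sided}}&=\max(0,1-\mu)+o(1) ,\\
p_{\text{\rm two-sided}}&=\frac12+\frac14\int\Bigl|\frac x\mu-1\Bigr|\,d\nu_\mu(x)+o(1) ,\\
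p_{\text{\rm identify}}&=\Bigl(\frac1\mu\int\sqrt x\;d\nu_\mu(x)\Bigr)^2+o(1) .
\end{align*}
The pretty good measurement attains the last of these.
\end{theorem}

\begin{proof}
There are $N(N-1)\cdots(N-|\pi|+1)$ tuples with pattern $\pi$. This differs from $N^{|\pi|}$ by at most $r^2N^{|\pi|-1}$. Since $1/N\le\delta$, \eqref{eq:nc} gives
\[ |\tau(\Sigma^r)-\mom_r(\mu)|\le2^{O(r^2)}\delta\,\max(1,\mu)^r . \]
The one-sided claims now follow from Lemma~\ref{lem:atom} and~\eqref{eq:Lambda}.

For the rest we may pass to a subsequence along which $\mu$ converges, and we write $\mu$ for its limit too. As $\nu_\mu$ has compact support, convergence of moments gives $\tau(f(\Sigma))\to\int f\,d\nu_\mu$ for every continuous $f$ of polynomial growth. The average hidden state is $\Sigma/\mu$ times the completely mixed state. So Helstrom's formula gives $p_{\text{two-sided}}=\frac12+\frac14\tau(|\Sigma/\mu-1|)$, as required.

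A measurement $\{Y_m\}$ identifies $m$ with probability $\mu^{-1}\sum_m\tau(Y_mP_m)$. The pretty good measurement has $Y_m=\Sigma^{-1/2}P_m\Sigma^{-1/2}$, with inverses taken on the support. Cauchy--Schwarz gives the standard lower bound
\[ \frac1\mu\sum_m\tau\bigl((P_m\Sigma^{-1/2}P_m)^2\bigr)\ge\frac{\bigl(\sum_m\tau(P_m\Sigma^{-1/2})\bigr)^2}{\mu\sum_m\tau(P_m)}=\frac{\tau(\Sigma^{1/2})^2}{\mu^2} . \]

For the matching upper bound, we show that a function of $\Sigma$ acts almost as a scalar on the range of a typical $P_m$. Summing~\eqref{eq:nc} over the tuples of length $u+v+2$ with $g_1=g_{u+2}$ gives
\[ \sum_m\tau(P_m\Sigma^uP_m\Sigma^v)\ \to\sum_{\substack{\pi\in\NC(u+v+2)\\ 1,\,u+2\text{ in one block}}}\mu^{|\pi|}\ =\ \frac{\mom_{u+1}(\mu)\,\mom_{v+1}(\mu)}{\mu} . \]
The equality holds because such a $\pi$ consists of noncrossing partitions of the first $u+1$ and the last $v+1$ positions, with their first blocks merged.

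The left side is the $(u,v)$ moment of the positive measure $A\times B\mapsto\sum_m\tau\bigl(P_m1_A(\Sigma)P_m1_B(\Sigma)\bigr)$ on the plane. These measures therefore converge weakly to $\mu^{-1}xy\,d\nu_\mu(x)\,d\nu_\mu(y)$. Fix $t>0$, and put
\[ F=(\Sigma+t)^{-1/2},\qquad c=\frac1\mu\int\frac{x}{\sqrt{x+t}}\,d\nu_\mu(x) . \]
Then
\[ \sum_m\tau\bigl((P_mFP_m-cP_m)^2\bigr)\to\mu c^2-2\mu c^2+\mu c^2=0 . \]
Inside the range of $P_m$, let $P'_m$ project onto the eigenvectors of $P_mFP_m$ with eigenvalue at most $c+t$. By Chebyshev's inequality, $\sum_m\tau(P_m-P'_m)\to0$. Also $\|F^{1/2}P'_m\|^2\le c+t$, which implies $P'_m\le(c+t)F^{-1}$. So every measurement satisfies
\[ \frac1\mu\sum_m\tau(Y_mP_m)\le\frac{c+t}\mu\,\tau(F^{-1})+o(1)=\frac{c+t}\mu\int\sqrt{x+t}\,d\nu_\mu(x)+o(1) . \]
Letting $t\to0$ finishes the proof.
\end{proof}

By Lemmas~\ref{lem:inv}, \ref{lem:examples} and~\ref{lem:shift}, the theorem applies when $k=\log_2N+O(1)$ in each of these cases:
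\begin{itemize}
\item the Graph Isomorphism involutions in $S_{2n}$ or $S_n\wr\Z_2$, with $N=n!$;
\item their full conjugacy class in $S_{2n}$, with $N=(2n-1)!!$;
\item hidden shifts in any sequence of groups with $\kappa(G)\to0$, with $N=|G|$.
\end{itemize}
The values at $\mu=1$ quoted in the introduction follow by substituting $x=4\sin^2\theta$, which turns $d\nu_1$ into $\frac4\pi\cos^2\theta\,d\theta$. For symmetric groups $\delta=e^{-\Omega(n\log n)}$. Thus, as in Corollary~\ref{cor:sign}, at $\mu\ge2$ every one-sided test succeeds with probability at most $e^{-\Omega(\sqrt{n\log n})}$.

We can also drop all promises about the hidden subgroup.

\begin{corollary}
Let $N$ be the number of involutions in $S_n$, and let $k=\log_2N+O(1)$. Among tests on $k$ coset states that never report ``trivial'' for any nontrivial $H\le S_n$, the best recognizes the trivial subgroup with probability $\max(0,1-N/2^k)+o(1)$.
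\end{corollary}

\begin{proof}
The support of $\rho_H^{\otimes k}$ lies in the support for any subgroup of $H$, so only subgroups of prime order $p$ matter. Theorem~\ref{thm:optimal} handles $p=2$. Each subgroup of odd order $p$ adds at most a fraction $p^{-k}$ of the space to the span of the supports. Here $2^k=(n!)^{1/2+o(1)}$, and there are at most $2^nn^{2n/3}$ elements of order three. So the total added is at most $2^nn^{2n/3}3^{-k}+n!\,5^{-k}=o(1)$.
\end{proof}

\section{Discussion}

In a cyclic group of prime order, the eigenvalues of $M$ count the solutions of a random Subset Sum instance. That count is asymptotically Poisson~\cite{ErdosHall}: all partitions contribute to its moments, and a fraction $e^{-\lambda}$ of the space is missed at every fixed $\lambda$. When elements rarely commute, the crossing partitions drop out, and the missed fraction vanishes as soon as $\lambda$ reaches $1$. For this measurement, noncommutativity is an advantage.

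Our error terms limit us to moments of order $r=O(\sqrt{\log|G|})$. Reaching $r=\Omega(\log|G|)$ would make the failure probability in $S_n$ as small as $|G|^{-\Omega(1)}$ with a single extra register. We also do not know whether the optimality in Corollary~\ref{cor:sign} extends to all $k\ge(1+\varepsilon)\log_2n!$. Finally, nothing here shows how to carry out these measurements efficiently, which remains the obstacle to an algorithm for Graph Isomorphism along these lines.

\begin{thebibliography}{99}
\bibitem{AHH} A. Ambainis, A. W. Harrow and M. B. Hastings. Random tensor theory: extending random matrix theory to mixtures of random product states. \emph{Comm. Math. Phys.} 310, 2012.
\bibitem{Anshelevich} M. Anshelevich. Free martingale polynomials. \emph{J. Funct. Anal.} 201, 2003.
\bibitem{BCvD} D. Bacon, A. M. Childs and W. van Dam. Optimal measurements for the dihedral hidden subgroup problem. arXiv:quant-ph/0501044.
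\bibitem{CW} A. M. Childs and P. Wocjan. On the quantum hardness of solving isomorphism problems as nonabelian hidden shift problems. arXiv:quant-ph/0510185.
\bibitem{CHM} S. Chowla, I. N. Herstein and W. K. Moore. On recursions connected with symmetric groups I. \emph{Canad. J. Math.} 3, 1951.
\bibitem{ErdosHall} P. Erd\H{o}s and R. R. Hall. Some new results in probabilistic group theory. \emph{Comment. Math. Helv.} 53, 1978.
\bibitem{EHK} M. Ettinger, P. H{\o}yer and E. Knill. The quantum query complexity of the hidden subgroup problem is polynomial. \emph{Inform. Process. Lett.} 91, 2004.
\bibitem{HMRRS} S. Hallgren, C. Moore, M. R\"otteler, A. Russell and P. Sen. Limitations of quantum coset states for graph isomorphism. \emph{J. ACM} 57, 2010.
\bibitem{HKK} M. Hayashi, A. Kawachi and H. Kobayashi. Quantum measurements for hidden subgroup problems with optimal sample complexity. arXiv:quant-ph/0604174.
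\bibitem{MeloWinter} N. Melo and A. Winter. Intersection patterns of linear subspaces with the hypercube. \emph{J. Combin. Theory Ser. A} 164, 2019.
\bibitem{Montanaro} A. Montanaro. On the distinguishability of random quantum states. arXiv:quant-ph/0607011.
\bibitem{MR} C. Moore and A. Russell. Explicit multiregister measurements for hidden subgroup problems. arXiv:quant-ph/0504067.
\bibitem{MRpgm} C. Moore and A. Russell. For distinguishing conjugate hidden subgroups, the pretty good measurement is as good as it gets. arXiv:quant-ph/0501177.
\bibitem{NS} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.
\bibitem{Odlyzko} A. M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47, 1988.
\bibitem{Regev} O. Regev. Quantum computation and lattice problems. arXiv:cs/0304005.
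\bibitem{Shor} P. W. Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{Simon} D. R. Simon. On the power of quantum computation. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{Zhou} J. Zhou. On the sample complexity of the generalized hidden shift problem over arbitrary finite groups. arXiv:2609.05828.
\end{thebibliography}

\end{document}
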